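\documentclass[english,runningheads,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[in]{fullpage}

\def\calP{\mathcal{P}}
\def\Ot{\widetilde{O}}
\def\opt{\mathrm{OPT}}
\newtheorem{observation}{Observation}

\begin{document}

\title{A Near-Quadratic Algorithm for Shortest Watchman Routes in Simple Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\calP$ be a simple polygon with $n$ vertices. A watchman route is a closed path in $\calP$ from which all of $\calP$ can be seen. We consider the problem of computing a shortest watchman route when no starting point is prescribed. The known algorithms reduce it to the version with a fixed starting point at the cost of at least a linear factor, and the fastest of them takes $O(n^4)$ time. We give a randomized divide-and-conquer method that tries only polylogarithmically many starting points and spends near-quadratic time on each. It computes a shortest watchman route exactly in $O(n^2\log^{O(1)}n)$ expected time.
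\end{abstract}

\section{Introduction}

Let $\calP$ be a simple polygon with $n$ vertices. A closed path in $\calP$ is a {\em watchman route} if every point of $\calP$ is visible from some point of the path. The {\em watchman route problem} asks for such a route of minimum Euclidean length. In the {\em anchored} version the route must pass through a given boundary point. In the {\em floating} version, which is our subject, there is no such requirement.

A closed path is a watchman route exactly when it reaches $k=O(n)$ subpolygons, called the essential pockets, each of which is cut off by a chord. The chords may cross one another, and this is what makes the problem difficult. The best previous bound for the floating version is $O(n^4)$. It combines the $O(n^3)$ time anchored algorithm of Tan and Jiang~\cite{TJ} with a reduction of Tan~\cite{Tan01} that loses a linear factor; see~\cite{NP}.

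We solve the floating version in $O(n\log n)+\Ot(k^2)$ expected time\footnote{The notation $\Ot$ hides a factor $\log^{O(1)}n$. We work on a real RAM that finds the roots of a constant-degree polynomial in constant time. Randomness affects only the running time.}, which is $\Ot(n^2)$. This is an improvement by nearly a quadratic factor.

\subsection{Related Work}

The problem was introduced by Chin and Ntafos~\cite{CN88,CN91}. The time bounds claimed for the first anchored algorithms, including a quadratic one~\cite{TH}, were shown to be incorrect by Hammar and Nilsson~\cite{HN}. Tan, Hirata, and Inagaki~\cite{THI} then proved an $O(n^4)$ bound. Dror, Efrat, Lubiw, and Mitchell~\cite{DELM} obtained $O(n^3\log n)$ with their last step shortest path maps for touring a sequence of convex polygons, and Tan and Jiang~\cite{TJ} removed the logarithm. See~\cite{CK} for recent work on touring problems.

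For the floating version, Carlsson, Jonsson, and Nilsson~\cite{CJN} gave the first polynomial algorithm, with running time $O(n^6)$. Tan~\cite{Tan01} reduced this to $O(n^5)$, and the later gains came from faster anchored algorithms. A 2-approximation can be found in linear time~\cite{Tan07}. A shortest closed path that touches every edge of $\calP$ can also be found in linear time~\cite{Aq}; there the segments to be visited do not cross. In polygons with holes the watchman route problem is NP-hard~\cite{CN88,DT}.

\subsection{Our Techniques}

Our starting point is an idea of Wang~\cite{Wang} for two-point $L_1$ shortest path queries. There a shortest path passes through a gateway of each query point. Instead of trying all pairs, Wang computes the best partner of one median gateway, called its coupled gateway, and uses it to discard candidates for all the other gateways.

For us, the {\em gateways} are the $O(k^2)$ crossing points of the chords, and the starting point of the route ranges over a segment $\sigma$. The {\em coupled point} of a gateway $c$ is the best starting point for a route through $c$. Once we know an interval of $\sigma$ that contains the optimal starting point but not the coupled point of $c$, we can tell on which side of $c$ the optimal route meets the chord. We therefore compute the coupled point of one random gateway, split the interval there, and thereby settle a constant fraction of the gateways under consideration.

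In~\cite{Wang} the coupled gateways appear in order because shortest paths do not cross. Here a route may either pass through a chord or reflect on it, and a reflection reverses the order. We use convexity instead. One shortest path computation compares the coupled point of any gateway with the splitting point, without finding that coupled point.

This requires many shortest paths from a common source. We build in $\Ot(k^2)$ time a structure that finds each of them in $\Ot(k)$ time. It is a variant of the maps of~\cite{DELM}, whose construction computes a path to every gateway. We show that the direction of the crossing chord can replace this path, so that $O(\log k)$ paths per chord suffice. Finally, we find the right segment $\sigma$ by a planar search in the style of Megiddo~\cite{Meg84} and of Pollack, Sharir, and Rote~\cite{PSR}.

Section~\ref{sec:pre} collects the tools. Section~\ref{sec:query} describes the structure for a fixed source, Section~\ref{sec:sub} optimizes the starting point over a segment, and Section~\ref{sec:all} completes the algorithm. We assume general position: no three vertices of $\calP$ are collinear, no three of the chords have a common point, and no two of them end at a common point other than a vertex.

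\section{Preliminaries}
\label{sec:pre}

For $p,q\in\calP$, let $\pi(p,q)$ be the shortest path between them in $\calP$ and let $d(p,q)$ be its length. Convexity of sets and functions always refers to these paths. A {\em chord} is a segment with endpoints on $\partial\calP$ whose other points are interior to $\calP$. It splits $\calP$ into two closed {\em sides}, both convex. After linear preprocessing, we can shoot a ray in $\calP$~\cite{HS}, or obtain $\pi(p,q)$ as a balanced tree of its edges~\cite{GH,Her}, in $\Ot(1)$ time. We write $F'(x;w)$ for the one-sided derivative of a function $F$ at $x$ in the unit direction $w$.

\paragraph{Pockets.}
Parameterize $\partial\calP$ counterclockwise by the reals modulo 1. A {\em pocket} $H$ is a side of a chord $C$, called its {\em cut}. It meets $\partial\calP$ in an arc $[a,b]$ with $a<b<a+1$, and $a,b$ are the endpoints of $C$. Nested arcs give nested pockets, and disjoint arcs give disjoint pockets. A sequence of pockets $H_1,\ldots,H_m$ with cuts $C_i$ and arcs $[a_i,b_i]$ is {\em ordered} if
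\[a_1<\cdots<a_m<a_1+1\qquad\mbox{and}\qquad b_1<\cdots<b_m<b_1+1.\]

Extending an edge of $\calP$ beyond a reflex endpoint gives a chord, and we take the side that contains the edge. The inclusion-minimal pockets of this kind are {\em essential}. They form an ordered sequence of length $k=O(n)$, which is found by ray shooting and sorting in $O(n\log n)$ time. A closed path is a watchman route if and only if it meets every essential pocket~\cite{CN91}. If these pockets have a common point, then $\calP$ is star-shaped and a point of its kernel is optimal. This case takes linear time~\cite{LP79}, and we exclude it from now on. Let $\opt>0$ be the optimal length.

The next lemma is known for the essential pockets~\cite{CJN,CN91}. We prove it because we also need it for other pockets.

\begin{lemma}\label{lem:order}
If a closed path $R$ meets all pockets of an ordered sequence, then there are points $p_i\in H_i$ with $d(p_1,p_2)+\cdots+d(p_m,p_1)\leq |R|$.
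\end{lemma}
\begin{proof}
The relative convex hull of $R$ has perimeter at most $|R|$~\cite{Tou}. For any $\epsilon>0$, a small neighborhood of it in $\calP$ is a convex topological disk $Q$ of perimeter at most $|R|+\epsilon$. A pocket that contains $Q$ can reuse the point of its predecessor, so we ignore it. Every other cut $C_i$ meets $Q$ in a segment $\overline{\alpha_i\beta_i}$, where $\alpha_i$ is the end nearer to $a_i$. The counterclockwise arc of $\partial Q$ from $\alpha_i$ to $\beta_i$ lies in $H_i$.

Attach a collar along $\partial\calP$ and prolong the cuts across it without new crossings. The part outside $Q$ is now an annulus. Lift the curves from $a_i$ to $\alpha_i$ and from $b_i$ to $\beta_i$ to its universal cover, and extend the indices periodically. Then $\alpha_i\leq\beta_i$ become real parameters on $\partial Q$. Suppose that $i<j$ and $\beta_j<\alpha_i$. Then $\alpha_j<\alpha_i$ and $\beta_j<\beta_i$, while $a_i<a_j$ and $b_i<b_j$. So $C_i$ and $C_j$ cross twice, which is impossible. Hence $p_i=\min_{j\geq i}\beta_j$ lies in $[\alpha_i,\beta_i]$. These points go once around $\partial Q$ in order. Letting $\epsilon\to0$ proves the lemma.\qed
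\end{proof}

\paragraph{The glued space.}
Given pockets $H_1,\ldots,H_m$, take copies of $\calP$ numbered $0,\ldots,m$ and glue copies $i-1$ and $i$ along $H_i$. This construction comes from the theory of billiards~\cite{BFK}. Call the resulting space $X$, and let $x^{(i)}$ be the point $x$ in copy $i$. For $i\leq j$, the distance $d_X(x^{(i)},y^{(j)})$ is the length of a shortest path in $\calP$ from $x$ to $y$ that visits $H_{i+1},\ldots,H_j$ in this order.

Both $\calP$ and $X$ are CAT(0) spaces by Reshetnyak's gluing theorem. We use three standard properties of such spaces~\cite{AKP,BH}. Shortest paths are unique. The distance is jointly convex in its two arguments. Finally, the {\em first variation formula} holds: if the ends of a shortest path of positive length move at unit speed along geodesics that make angles $\theta_1,\theta_2\in[0,\pi]$ with the path, then their distance has one-sided derivative $-\cos\theta_1-\cos\theta_2$.

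Define $F(x)=d_X(x^{(0)},x^{(m)})$, and let $T(x)$ be the corresponding closed path in $\calP$. The function $F$ is convex and 2-Lipschitz. For the sequence of all essential pockets, its minimum is $\opt$ by Lemma~\ref{lem:order}.

\paragraph{Sleeves.}
A {\em sleeve} consists of a point $t$ and segments $W_1,\ldots,W_r$, with $r\leq k$. Each $W_i$ lies on a chord, and each of $W_{i-1}$ and $W_{i+1}$ is contained in a side of that chord. For $q\in W_r$, let $D(q)$ be the length of a shortest path from $t$ through $W_1,\ldots,W_{r-1}$ to $q$. The following is the classical funnel method~\cite{GH,LP84}, applied after unfolding.

\begin{lemma}\label{lem:sleeve}
In $\Ot(1)$ time we can append a segment to a sleeve, shrink its last segment, or compute a subgradient of $D$ at a point. Given a point $s$, a shortest path from $t$ through the sleeve to $s$ can be found in $\Ot(r)$ time. Its directions at $s$ and $t$ are determined by sign tests on constant-degree polynomials in $s$ and $t$, followed by a formula of constant size.
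\end{lemma}
\begin{proof}
Shortest paths from $W_i$ to $W_{i+1}$ stay in the intersection of one side of each of the two chords. Glue these subpolygons along the segments, and reflect whenever two consecutive ones lie on the same side of their common chord. We get a simply connected flat surface, with an isometry into the plane for each subpolygon.

We maintain the shortest paths on this surface from $t$ to the two ends of $W_r$. After their last common vertex they form a funnel. The extensions of its edges divide $W_r$ into intervals, on each of which $D$ is a constant plus the distance to one vertex. Thus a binary search gives a subgradient, or the paths to the ends of a subsegment.

To reach a new endpoint $q$, or the point $s$, we take the funnel of that point on $W_r$ in $\calP$ and minimize the sum of the two convex distance functions by a nested binary search. This identifies one vertex of each funnel. The new path consists of a prefix of an old path, the edge between these vertices, and the image of a shortest path of $\calP$. We store each path as a persistent balanced tree of $O(r)$ such pieces, so any vertex is accessible in $\Ot(1)$ time.

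Every stored vertex is an image of $s$, of $t$, of a polygon vertex, or of an end of some $W_i$, and every test involves $O(1)$ of them. This gives the last claim. The points where the path meets $W_r,\ldots,W_1$ are recovered by $r$ further searches.\qed
\end{proof}

\paragraph{The main sub-problem.}
An ordered sequence of essential pockets is {\em tame} if no two of its cuts share an endpoint, and
\[H_i\cap H_{i+1}\cap\cdots\cap H_j=\emptyset\qquad\mbox{whenever $i<j$ and $b_j>a_i+1$.}\]
A contiguous subsequence of a tame sequence is tame, and so is its reversal in the mirror image of $\calP$. A point where two cuts of the sequence cross is a {\em gateway}.

In the main sub-problem we are given a tame sequence and an open segment $\sigma$ in the interior of $\calP$. The segment is disjoint from all pockets of the sequence, and $F>0$ on its closure $\overline\sigma$. The goal is to minimize $F$ over $\overline\sigma$.

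\section{Shortest Path Queries from a Fixed Source}
\label{sec:query}

In this section we fix a tame sequence $H_1,\ldots,H_m$ and an arbitrary source $s\in\calP$. Let $f_j(x)=d_X(s^{(0)},x^{(j)})$. Our aim is to find the path realizing $f_j(t)$ for any given $j$ and $t$.

\subsection{Preliminaries}

Direct $C_j$ from $a_j$ to $b_j$. Let $\tau_j$ be its unit direction, $\nu_j$ its unit normal pointing into $H_j$, and $g_j$ the restriction of $f_{j-1}$ to $C_j$. Let $\lambda_j(x)$ be the largest $i<j$ with $x\notin H_i$, or 0 if there is none.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item Each $f_j$ is convex and 1-Lipschitz. We have $f_j\geq f_{j-1}$, with equality on $H_j$. In particular, $f_{j-1}(x)=f_{\lambda_j(x)}(x)$.
\item If $x\notin H_j$, then $f_j(x)=\min_{q\in C_j}(g_j(q)+d(q,x))$. If $x$ is also interior to $\calP$, then $f_j$ is continuously differentiable near $x$, and $\nabla f_j(x)$ is the direction of the last edge of $\pi(q,x)$ for any minimizer $q$. The same holds for $f_0$, with $q=s$ and $x\neq s$.
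\item If $i<j$ and $f_i(x)=f_j(x)$ at an interior point $x$, then every subgradient of $f_i$ at $x$ is a subgradient of $f_j$.
\end{enumerate}
\end{observation}
\begin{proof}
Only the differentiability needs an argument. Take $x'\neq x$ on the last edge and close to $x$. Near $x$ we have $f_j(y)\leq f_j(x')+|x'y|$, with equality at $x$. A convex function that is touched from above by a smooth one is differentiable at the touching point. A differentiable convex function has a continuous gradient.\qed
\end{proof}

Consequently, for an interior point $x$, the direction in which the path realizing $f_j(x)$ arrives at $x$ is a subgradient of $f_j$.

\subsection{The Sections of a Cut}

The gateways on $C_j$, together with $s$ if $s\in C_j$, divide $C_j$ into open {\em elementary intervals}. On each of them $u(p)=\nabla f_{j-1}(p)$ is a continuous unit vector. The derivative $g_j'(p)=u(p)\cdot\tau_j$ is nondecreasing along $C_j$. We call $p$ {\em entering}, {\em leaving}, or {\em flat} if $u(p)\cdot\nu_j$ is positive, negative, or zero, respectively.

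If $p$ is flat, then the last edge of its path runs along $C_j$ and starts outside the elementary interval. So $g_j'$ equals $g'_j(p)=\pm1$ on one side of $p$ in the interval, and by convexity also on the other side. Hence all points of an elementary interval have the same type, and the flat intervals form a prefix and a suffix of $C_j$. Removing them leaves a closed segment $K_j$, possibly a single point. In the interior of $K_j$ all subgradients of $g_j$ lie in $(-1,1)$. Since $d$ is 1-Lipschitz, the minimum in Observation~\ref{obs:basic}(2) is attained in $K_j$.

For $i<j$, the pocket $H_i$ contains $a_j$ if and only if $a_j<b_i$, and it contains $b_j$ if and only if $b_j>a_i+1$. The two cuts cross when exactly one of these holds. Call $i$ {\em forward} if only the first holds. The first crossing of $C_j$ with a forward cut splits $C_j$ into an open {\em head} and an open {\em tail}. If there is no forward cut, the tail is empty.

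\begin{lemma}\label{lem:sections}
At most two gateways divide the interior of $K_j$ into open {\em sections}: its part in the head, followed by an entering part and then a leaving part in the tail. Any of these may be empty. All elementary intervals of a section have the same type, and $f_{j-1}$ is differentiable at every point of a leaving section.
\end{lemma}
\begin{proof}
We first show that $\lambda_j$ is constant on the head. Otherwise, take a point $c$ of the head at which it is not locally constant, and let $i$ be its largest value near $c$. Then $c\in C_i$ and $c\in H_i\cap\cdots\cap H_j$. As $C_i$ crosses the head, $i$ is not forward, so $b_j>a_i+1$. This contradicts tameness.

Let $i$ be the constant value. No $C_l$ with $i\leq l<j$ crosses the head, so $f_{j-1}=f_i$ in a neighborhood of the head. This function is differentiable along the head unless $i=0$ and the head contains $s$, in which case $K_j=\{s\}$. Since $u\cdot\nu_j$ does not vanish in the interior of $K_j$, its sign is constant on the first section.

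Now let $c$ be an interior point of $K_j$ that ends a leaving elementary interval $I$ of the tail. It suffices to prove that $f_{j-1}$ is continuously differentiable near $c$, because then the next interval is leaving too. Let $i$ be the value of $\lambda_j$ on $I$. It is at least some forward index, so $a_j<b_i$, and therefore $i$ is itself forward. In particular $c\notin H_i$.

The segment $S=C_i\cap H_j$ joins $b_i$ to the point $C_i\cap C_j$. Let $i<l<j$. Since $a_l<a_j<b_i<b_l$, the pocket $H_l$ contains $b_i$ and $a_j$. It also contains $I$, and hence the point $C_i\cap C_j$, which lies between $a_j$ and $I$. So $S\subseteq H_l$.

We have $\nabla f_i(c)\cdot\nu_j<0$. For $x$ near $c$, let $q\in C_i$ be a minimizer for $f_i(x)$. The last edge of $\pi(q,x)$, extended slightly if necessary, crosses $C_j$ out of $H_j$. The other side of $C_j$ is convex, so $q\in H_j$, that is, $q\in S$. Thus the path visits all of $H_{i+1},\ldots,H_{j-1}$ at $q$. Hence $f_{j-1}=f_i$ near $c$.\qed
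\end{proof}

\subsection{The Cells and Their Slopes}

Consider a leaving section of $C_j$ with at least two elementary intervals, and let $z_1,z_2$ be the midpoints of the first and the last of them. Shoot a ray from each $z_l$ in direction $u(z_l)$ until it hits $\partial\calP$. The rays do not meet, because $u\cdot\tau_j$ is nondecreasing. The {\em shadow} of the section is the closure of the part of $\calP\setminus H_j$ between the two rays. Shadows play the role of the pass-through regions of~\cite{DELM}.

\begin{lemma}\label{lem:shadow}
On a shadow of $C_j$ we have $f_j=f_{j-1}$.
\end{lemma}
\begin{proof}
By convexity, $f_{j-1}$ grows at unit speed along both rays. Let $x\notin H_j$ lie in the shadow, and let $q\in C_j$ be a minimizer for $f_j(x)$. If $q\notin\overline{z_1z_2}$, then $\pi(q,x)$ meets the ray from some $z_l$ at a point $y$. Since $g_j(q)+d(q,y)\geq f_{j-1}(y)=g_j(z_l)+|z_ly|$, the point $z_l$ is a minimizer as well. So assume $q\in\overline{z_1z_2}$.

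The first edge of $\pi(q,x)$ has a direction $w$ with $w\cdot\nu_j\leq0$, and minimality gives $w\cdot\tau_j=g_j'(q)$. Hence $w=u(q)$. So $f_{j-1}$ grows at unit speed at the start of $\pi(q,x)$, and therefore along all of it. This gives $f_{j-1}(x)=g_j(q)+d(q,x)=f_j(x)$.\qed
\end{proof}

Let $U_j$ be what remains of $\calP$ after removing $H_j$ and its at most two shadows. This set is open in $\calP$, and $f_j=f_{j-1}$ outside it. For $p\in C_j$, let $\mu(p)$ be the largest $i<j$ with $p\in U_i$, or 0 if there is none. Then $g_j(p)=f_{\mu(p)}(p)$.

A {\em divider} is an interior point of $K_j$ that separates two sections or at which $\mu$ is not locally constant. The dividers cut $K_j$ into closed {\em cells}. Each $U_i$ meets $C_j$ in $O(1)$ intervals, so there are $O(k)$ cells. The {\em arrival side} of a cell is $H_j$ if its section is leaving, and the other side of $C_j$ otherwise.

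\begin{lemma}\label{lem:cell}
Let $W$ be a cell of $C_j$ with arrival side $A$, and let $\mu=i$ in its interior. If $i=0$, then $g_j(p)=d(s,p)$ on $W$. Otherwise $W$ lies in one side of $C_i$, and
\[g_j(p)=\min_{q\in K_i\cap A}\bigl(g_i(q)+d(q,p)\bigr)\qquad\mbox{for all }p\in W.\]
\end{lemma}
\begin{proof}
The case $i=0$ is immediate, so let $i>0$. The interior of $W$ misses $H_i$. Let $p$ be an interior point of $W$ that lies in an elementary interval, and let $q\in K_i$ be a minimizer for $f_i(p)=g_j(p)$. By Observation~\ref{obs:basic}, $\pi(q,p)$ arrives in direction $u(p)$, that is, from the interior of $A$. Since the other side of $C_j$ is convex, $q\in A$. The formula extends to all of $W$ by continuity.\qed
\end{proof}

To search among the cells, we need a subgradient of $g_j$ at every divider. The next lemma provides all but $O(1)$ of them without computing any path.

\begin{lemma}\label{lem:slope}
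Let $c\neq s$ be a divider inside a section of $C_j$, and let $i$ be the largest value of $\mu$ near $c$. One of the following holds.
\begin{enumerate}
\item The point $c$ lies on a ray bounding a shadow of $C_i$. In this case let $w$ be the direction of the ray.
\item The point $c$ lies on $C_i$. In this case let $w$ be the unit vector along $C_i$ that points into $H_j$ if the section is entering, and out of $H_j$ if it is leaving.
\end{enumerate}
In both cases $w\cdot\tau_j$ is a subgradient of $g_j$ at $c$.
\end{lemma}
\begin{proof}
The point $c$ is on the boundary of $U_i$, which gives the two cases. By continuity $f_{j-1}(c)=f_i(c)$. In the first case $f_i$ grows at unit speed along the ray, so $\nabla f_i(c)=w$ and Observation~\ref{obs:basic}(3) applies.

In the second case $c$ lies on no third cut, so $f_{i-1}$ is continuously differentiable near $c$. Let $v=\nabla f_{i-1}(c)$. We have $v\cdot\nu_i\geq0$. Otherwise $c$ would separate two elementary intervals of one leaving section of $C_i$, and then $H_i$ and a shadow would cover a neighborhood of $c$.

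Let $v'$ be the mirror image of $v$ in the line of $C_i$. We claim that both $v$ and $v'$ are subgradients of $f_i$, and hence of $f_{j-1}$, at $c$. For $v$ this is Observation~\ref{obs:basic}(3). For $v'$, let $x$ be near $c$. If $x\in H_i$, then $f_i(x)-f_i(c)\geq v\cdot(x-c)\geq v'\cdot(x-c)$. Otherwise, for some $q\in C_i$,
\[f_i(x)=g_i(q)+d(q,x)\geq f_i(c)+v\cdot(q-c)+v'\cdot(x-q)=f_i(c)+v'\cdot(x-c).\]

Next we show that $v$ and $v'$ are the limits of $u(p)$ as $p$ tends to $c$ along $C_j$ from the two sides. If $\lambda_j(c)>i$, then $f_{j-1}$ is continuously differentiable near $c$, so $v=v'=u(c)$. Otherwise $f_{j-1}=f_i$ near $c$, and the limit from within $H_i$ is $v$. A limit point $v''$ from the other side is a unit subgradient of $f_i$ at $c$. Its component along $C_i$ must be $g_i'(c)$, so $v''\in\{v,v'\}$. Let $e=\pm\tau_j$ point out of $H_i$. Then $v''\cdot e=f_i'(c;e)\geq v'\cdot e$, and $v'\cdot e>v\cdot e$ unless $v=v'$. Thus $v''=v'$.

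It follows that $v$ and $v'$ lie in the closed half-circle of directions that is bounded by $\pm\tau_j$ and contains $w$. They are not opposite, because $c$ is interior to $K_j$. Their sum is parallel to $C_i$, so $w$ bisects the arc between them. The component along $\tau_j$ is monotone on the half-circle. Hence $w\cdot\tau_j$ lies between the subgradients $v\cdot\tau_j$ and $v'\cdot\tau_j$.\qed
\end{proof}

\subsection{The Query Algorithm}

\begin{lemma}\label{lem:query}
A tame sequence and a source $s$ can be preprocessed in $\Ot(k^2)$ time so that, given $j$ and $t\in\calP$, the path realizing $f_j(t)$ can be found in $\Ot(k)$ time. It is returned as $O(k)$ points, to be joined by shortest paths of $\calP$.
\end{lemma}
\begin{proof}
For each cut $C_i$ we store $K_i$, its cells with their values of $\mu$ and their arrival sides, and a subgradient of $g_i$ at every divider.

To answer a query, we scan down from $j$ to the first index $i$ with $t\notin H_i$. If there is none, the answer is $\pi(s,t)$. Otherwise we start a sleeve from $t$ with the segment $K_i$. We maintain the invariant that the last segment $W$ of the sleeve lies in some $K_i$ and that
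\[f_j(t)=\min_{p\in W}\bigl(g_i(p)+D(p)\bigr).\]
At a divider inside $W$ we know a subgradient of the convex function $g_i+D$, and its sign gives a side that contains a minimizer. By binary search we shrink $W$ into a single cell. If $\mu=0$ on this cell, we finish the sleeve at $s$. Otherwise we append $K_\mu\cap A$, where $A$ is the arrival side. By Lemma~\ref{lem:cell}, this is a valid sleeve and the invariant is preserved. If $W$ is ever a single point $p$, we finish the sleeve there and continue with a new query for $f_{i-1}(p)$.

The index decreases in every step, so by Lemma~\ref{lem:sleeve} the time is $\Ot(k)$. We skip from an index $l$ to a smaller index $i$ only at points $p$ with $f_l(p)=f_i(p)$. The two paths realizing these values coincide, since shortest paths in $X$ are unique. Hence the returned path also visits the skipped pockets in order.

We preprocess the cuts in increasing order, so queries for $f_{j-1}$ are available when we reach $C_j$. A query at the midpoint of an elementary interval gives $u$ there. By Lemma~\ref{lem:sections}, binary searches with $O(\log k)$ queries find $K_j$, its sections, and the rays of its shadows. We obtain the cells in $\Ot(k)$ time by intersecting $C_j$ with $U_1,\ldots,U_{j-1}$ and sweeping. The subgradients come from Lemma~\ref{lem:slope}, except at $s$ and at the points between sections, where we make a query. Thus each cut takes $\Ot(k)$ time.\qed
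\end{proof}

\section{Solving the Main Sub-Problem}
\label{sec:sub}

We now minimize $F$ over $\overline\sigma$ in $\Ot(k^2)$ expected time. We regard $\sigma$ and the cuts as intervals of reals.

\subsection{Coupled Points}

For $c\in C_j$, define
\[E_j(s,c)=d_X(s^{(0)},c^{(j)})+d_X(c^{(j)},s^{(m)}).\]
This is the length of a shortest closed path from $s$ that visits the pockets in order and visits $H_j$ at $c$. It is jointly convex and is at least $F(s)$. We write $\phi_c(s)=E_j(s,c)$, treating a gateway separately on each of its two cuts. Since $\sigma$ misses the pockets, the first variation formula shows that $F$ and $\phi_c$ are differentiable at its points. Their gradients are determined by the two directions of the path at $s$. A minimizer of $\phi_c$ on $\overline\sigma$ is a {\em coupled point} of $c$.

\begin{lemma}\label{lem:coupled}
For any $c\in C_j$, we can compute in $\Ot(k^2)$ time a coupled point of $c$, as well as the limit of $\nabla\phi_c(s)$ as $s$ tends to either end of $\sigma$.
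\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:query} with source $c$ to $H_{j+1},\ldots,H_m$ and to $H_{j-1},\ldots,H_1$. Two queries then give $\nabla\phi_c(s)$ for any $s\in\sigma$.

We use parametric search~\cite{Meg79}. Keep an open interval whose closure contains a minimizer, and run the two queries for an unspecified $s$ in this interval. By Lemma~\ref{lem:sleeve}, each of the $\Ot(k)$ branchings depends on the sign of a constant-degree polynomial in $s$. We evaluate $\phi_c'$ at its roots in the interval. Either one of them is a minimizer, or we shrink the interval so that the sign is fixed. At the end $\nabla\phi_c$ is given on the interval by a formula of constant size, from which we read off a minimizer. For the limit at an end of $\sigma$, we run the queries once more and always keep the subinterval adjacent to that end.\qed
\end{proof}

\subsection{The Endpoints of $\sigma$}

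An endpoint of $\sigma$ may lie on a cut or on $\partial\calP$, and $F$ need not be differentiable there. We deal with the endpoints first.

\begin{lemma}\label{lem:end}
Let $x$ be an endpoint of $\sigma$, and let $\tau$ be the direction from $x$ into $\sigma$. In $\Ot(k^2)$ time we can do one of the following.
\begin{enumerate}
\item Find $\delta>0$ such that no minimizer of $F$ on $\overline\sigma$ is within distance $\delta$ of $x$.
\item Conclude that $x$ is a minimizer, and find a vector $v$ such that $v\cdot\tau\geq0$ and $F'(x;w)\geq v\cdot w$ for every direction $w$ whose angle with $\tau$ inside $\calP$ is less than $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compute $T(x)$ by Lemma~\ref{lem:query}. As $F(x)>0$, there is a last index $j$ with $x\notin H_j$. Let $c\in C_j$ be a point at which $T(x)$ visits $H_j$. Then $\phi_c(x)=F(x)$. Moreover, $\phi_c'(x;w)=F'(x;w)$ for every $w$, because the first variation formula gives the same expression for both. Apply Lemma~\ref{lem:coupled} to $c$, and let $\Delta=F(x)-\min_{\overline\sigma}\phi_c$.

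If $\Delta>0$, then $\min_{\overline\sigma}F\leq F(x)-\Delta$. Since $F$ is 2-Lipschitz, we can take $\delta=\Delta/4$.

If $\Delta=0$, then $F'(x;\tau)=\phi_c'(x;\tau)\geq0$, so $x$ is a minimizer. Let $v$ be the limit of $\nabla\phi_c$ at $x$ along $\sigma$. Then $v\cdot\tau=\phi'_c(x;\tau)\geq0$. Near $x$, the wedge between $\tau$ and $w$ is a convex planar subset of $\calP$. Passing to the limit in the gradient inequality for $\phi_c$ on this wedge gives $\phi_c'(x;w)\geq v\cdot w$.\qed
\end{proof}

If neither endpoint is a minimizer, we obtain a {\em bracket} $[s^-,s^+]\subset\sigma$ with $F'(s^-)<0<F'(s^+)$. Fix a minimizer $x^*$, which lies inside the bracket. To {\em probe} a point $s$, we apply Lemma~\ref{lem:query} with source $s$ to the sequence and to its reversal, and we compute $F'(s)$. If $F'(s)=0$, the sub-problem is solved. Otherwise $s$ replaces the appropriate end of the bracket. We begin by probing $s^-$ and $s^+$, and we always keep the structures of the two current ends.

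\subsection{The Divide-and-Conquer Algorithm}

Call $p\in C_j$ {\em optimal} if $E_j(x^*,p)=F(x^*)$. A cut may have no optimal point. A gateway $c$ is {\em settled} if $\phi_c'(s^-)\geq0$ or $\phi_c'(s^+)\leq0$.

\begin{lemma}\label{lem:settle}
In $\Ot(k)$ time we can test whether a gateway $c\in C_j$ is settled. If it is, we can also find a component of $C_j\setminus\{c\}$ that contains all optimal points of $C_j$.
\end{lemma}
\begin{proof}
For each $s\in\{s^-,s^+\}$, two queries give the two paths that make up $E_j(s,c)$. Their directions at $s$ give $\phi_c'(s)$. Their directions at $c$ give a subgradient $\gamma$ of $E_j(s,\cdot)$ at $c$. Since $E_j$ is convex and has a partial derivative in $s$, the pair $(\phi_c'(s),\gamma)$ is a subgradient of $E_j$ at $(s,c)$.

Suppose that $c$ is settled. Then one of the two ends $s$ satisfies $\phi_c'(s)(x^*-s)\geq0$. For every $p\in C_j$ with $\gamma\,(p-c)\geq0$, we get
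\[E_j(x^*,p)\geq E_j(s,c)+\phi_c'(s)(x^*-s)+\gamma\,(p-c)\geq F(s)>F(x^*).\]
So no such $p$ is optimal.\qed
\end{proof}

\begin{lemma}\label{lem:dc}
In $\Ot(k^2)$ expected time we either find a minimizer of $F$, or find on every cut $C_j$ an interval $J_j$ that contains no gateway and contains all optimal points of $C_j$.
\end{lemma}
\begin{proof}
We run binary searches over the gateways of all cuts simultaneously. In each of the $O(\log k)$ phases, every unfinished search proposes its median gateway. By Lemma~\ref{lem:settle}, it suffices to settle these at most $k$ gateways.

A phase proceeds in rounds. In a round we choose one of the $r$ unsettled proposals uniformly at random, compute its coupled point $s_0$ by Lemma~\ref{lem:coupled}, and probe $s_0$. Note that $s_0$ is inside the bracket, because the gateway is unsettled. We then test the proposals again. A round takes $\Ot(k^2)$ time.

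For the analysis, let $s(c)$ be the coupled point that would be computed for $c$. If $s_0$ becomes $s^-$, then every $c$ with $s(c)\leq s_0$ has $\phi_c'(s_0)\geq0$ and is settled. If $s_0$ becomes $s^+$, then every $c$ with $s(c)\geq s_0$ is settled. With probability at least $1/2$, each of these two sets contains at least $r/4$ of the unsettled proposals. Hence a phase has $O(\log k)$ rounds in expectation.\qed
\end{proof}

\subsection{Wrapping Up}

\begin{lemma}\label{lem:sub}
The main sub-problem can be solved in $\Ot(k^2)$ expected time.
\end{lemma}
\begin{proof}
We may assume that Lemma~\ref{lem:dc} has returned the intervals $J_j$. Every pocket either contains $J_j$ or misses it. Put $j_1=1$, and let $j_{l+1}$ be the first index after $j_l$ whose pocket misses $J_{j_l}$, for as long as there is one. Let $G(s)$ be the length of a shortest closed path from $s$ through the closures of $J_{j_1},J_{j_2},\ldots$ in this order. Such a path visits all pockets in order, so $G\geq F$.

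We claim that $G(x^*)=F(x^*)$. Let $T(x^*)$ visit the pockets at $p_1,\ldots,p_m$. Since $x^*\notin H_1$, we can move $p_1$ back along the path to the first point of $H_1$. This is an optimal point of $C_1$, so it lies in $J_1$. Suppose inductively that $p_{j_l}\in J_{j_l}$. We can use this point for all pockets between $j_l$ and $j_{l+1}$, and then move $p_{j_{l+1}}$ back to the first subsequent point of its pocket. The length does not increase. So the new point is an optimal point of $C_{j_{l+1}}$ and lies in $J_{j_{l+1}}$. This proves the claim.

It remains to minimize $G$ over the bracket. This function is convex, and it is differentiable there by the argument of Observation~\ref{obs:basic}. No $J_j$ is crossed by a cut, so the segments form a sleeve. Lemma~\ref{lem:sleeve} with $t=s$ evaluates $G'(s)$ in $\Ot(k)$ time. The parametric search in the proof of Lemma~\ref{lem:coupled} then finds a minimizer in $\Ot(k^2)$ time.\qed
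\end{proof}

\section{The Overall Algorithm}
\label{sec:all}

Two things remain to be done. We must find a segment that contains an optimal starting point, and we must arrange for the sequences to be tame.

\subsection{Choosing a Tame Sequence}

Let $F^*$ be the function $F$ for the sequence of all essential pockets.

\begin{observation}\label{obs:target}
Some point $s^*$ on an essential cut satisfies $F^*(s^*)=\opt$.
\end{observation}
\begin{proof}
Take a minimizer $x$ of $F^*$, and let $H_j$ be the first pocket that misses $x$. We may assume that the route visits the earlier pockets at $x$. Move $x$ along the route toward $H_j$ until it is on a cut. It stays in the earlier pockets, so the same route shows that it remains a minimizer.\qed
\end{proof}

We fix such a point $s^*$ for the analysis.

\begin{lemma}\label{lem:tame}
Let $Z$ be a point or an open segment in $\calP$ such that every essential pocket contains $Z$ or misses it. In $\Ot(k)$ time we can arrange the pockets that miss $Z$ into a tame sequence whose function $F_Z$ satisfies $F_Z(s^*)\leq\opt$. For $x\in\overline Z$, the path realizing $F_Z(x)$ is a watchman route.
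\end{lemma}
\begin{proof}
The last statement holds because $x$ lies in all omitted pockets. By general position, two cuts share an endpoint only if they are the two extensions at one reflex vertex. Their pockets cover $\calP$, so at least one of them is omitted. Let $H_1,\ldots,H_m$ be the remaining pockets in their original order. Call $l<m$ a {\em gap} if $b_l<a_{l+1}$ and $b_{l+1}\geq a_l+1$.

If there is no gap, we keep this order, and $F_Z(s^*)\leq F^*(s^*)=\opt$. Suppose that $H_i,\ldots,H_j$ have a common point $c$ and that $b_j>a_i+1$. Consecutive arcs intersect, and as there is no gap, $a_{l+1}\leq b_l$ for $i\leq l<j$. So these arcs cover $\partial\calP$. Every point of $\calP$ is on a shortest path from $c$ to $\partial\calP$. Hence the pockets cover $\calP$, although they miss $Z$. This contradiction shows that the sequence is tame.

If $l$ is a gap, we rotate the sequence to start at $H_{l+1}$. After renumbering we have $b_m<a_1+1$, so the sequence is tame. We also have $a_m\leq b_1$, so all arcs contain a common point $z$, to which we give parameter 0. Thus $F_Z(z)=0$. We claim that every closed path $R$ through a point $y$ that meets all $H_i$ has length at least $F_Z(y)$. Taking $y=s^*$ then proves the lemma.

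We may assume $F_Z(y)>0$, and by continuity that $y$ is interior to $\calP$. Let $v$ be a subgradient of $F_Z$ at $y$; it is nonzero. Let $H$ be the side, in direction $v$, of the chord through $y$ perpendicular to $v$. By convexity $F_Z\geq F_Z(y)$ on $H$. In particular $z\notin H$, so the arc $[a,b]$ of $H$ lies in $(0,1)$.

The pockets with $a_i+1\leq a$ form a prefix of the sequence, those with $b_i\geq b$ form a suffix, and all of these contain $H$. The other pockets, followed by $H$, form an ordered sequence that is met by $R$. Apply Lemma~\ref{lem:order} to it, and let $x$ be the point chosen in $H$. We use $x$ for the prefix and the suffix as well. This gives $|R|\geq F_Z(x)\geq F_Z(y)$.\qed
\end{proof}

\subsection{Searching for the Starting Point}

The algorithm {\em records} a number of watchman routes and finally returns the shortest of them.

\begin{lemma}\label{lem:chord}
Given a chord $\ell$, in $\Ot(k^2)$ expected time we can record some watchman routes and choose a side of $\ell$ such that the following holds. Either a recorded route is optimal, or $s^*$ lies in the chosen side and not on $\ell$.
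\end{lemma}
\begin{proof}
Assume that no route recorded below is optimal. If a step fails, this assumption is false and we choose an arbitrary side.

Mark the endpoints of $\ell$ and its crossings with the essential cuts. To examine a marked point $x$, we apply Lemma~\ref{lem:tame} to $Z=\{x\}$, and we compute and record the route realizing $F_Z(x)$. Let $w^*$ be the initial direction of $\pi(x,s^*)$. Since $F_Z(s^*)\leq\opt<F_Z(x)$, we have $F_Z'(x;w^*)<0$. The point $x$ lies in no pocket of the sequence. So by the first variation formula, $w^*$ belongs to
\[\Lambda(x)=\{w:\ \angle(w,w_1)+\angle(w,w_2)<\pi\},\]
where $w_1,w_2$ are the directions in which the two ends of the route leave $x$, and angles are measured inside $\calP$. This is an open interval of directions of size at most $\pi$.

If $\Lambda(x)$ contains no direction along $\ell$, then it points into one side of $\ell$. A shortest path that leaves $\ell$ does not return to it, so we choose this side. Otherwise $\Lambda(x)$ contains exactly one direction along $\ell$, and at an endpoint of $\ell$ this direction points inward. A binary search therefore either decides the side or finds two consecutive marked points that point toward each other.

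Let $\sigma$ be the open segment between these two points. We minimize $F_\sigma$ over $\overline\sigma$ by Lemma~\ref{lem:sub} and record the route at the minimizer $x$. Define $w^*$ as before. Again $F_\sigma'(x;w^*)<0$.

If $x\in\sigma$, then $\nabla F_\sigma(x)$ is perpendicular to $\ell$, and we choose the side into which its negative points. Otherwise $x$ is one of the two marked points, and Lemma~\ref{lem:end}(2) provides a vector $v$. Let $\tau$ be the direction from $x$ into $\sigma$. Both $\tau$ and $w^*$ lie in $\Lambda(x)$, so their angle is less than $\pi$ and $v\cdot w^*<0$. The set $\{w\in\Lambda(x): v\cdot w<0\}$ is an interval that contains $w^*$. It excludes $\tau$ because $v\cdot\tau\geq0$, and so it contains no direction along $\ell$. We choose the side into which it points.\qed
\end{proof}

\begin{theorem}
A shortest watchman route in a simple polygon with $n$ vertices and $k$ essential cuts can be computed in $O(n\log n)+\Ot(k^2)$ expected time, and thus in $\Ot(n^2)$ expected time.
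\end{theorem}
\begin{proof}
We compute the essential pockets, the structures of~\cite{GH,HS}, and a triangulation of $\calP$ in $O(n\log n)$ time. A centroid search in the dual tree, with Lemma~\ref{lem:chord} applied to $O(\log n)$ diagonals, selects a triangle.

We then shrink the triangle repeatedly. Consider the supporting lines of the essential cuts that meet its interior. In linear time we divide it into $O(1)$ triangles, the interior of each meeting at most half of these lines~\cite{Cha}. We extend every new edge to a chord and apply Lemma~\ref{lem:chord} to it. The answers select one of the smaller triangles; if they are inconsistent, we stop. After $O(\log k)$ steps, no cut meets the interior of the current triangle. We return the shortest recorded route.

Suppose that this route is not optimal. Then all answers are correct, so $s^*$ lies in the final triangle and on none of the tested chords. Every edge of this triangle lies on a tested chord or on $\partial\calP$. Hence the triangle contains a neighborhood of $s^*$ in $\calP$. By Observation~\ref{obs:target}, an essential cut passes through $s^*$, and so it meets the interior of the triangle. This is a contradiction.

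We make $O(\log n)$ calls to Lemma~\ref{lem:chord}. An optimal route is the boundary of its own relative convex hull, so it has $O(n)$ edges and can be listed within the stated time.\qed
\end{proof}

\section{Concluding Remarks}

We have shown that the floating watchman route problem can be solved in near-quadratic expected time, using only polylogarithmically many structures for a fixed source. Randomization is used only to choose a gateway in Lemma~\ref{lem:dc}. A deterministic method for finding an approximate median of the coupled points in $\Ot(k^2)$ time would remove it.

We do not know a matching lower bound. The quadratic cost arises in Lemmas~\ref{lem:query}, \ref{lem:coupled}, \ref{lem:dc}, and~\ref{lem:sub}, each of which computes $\Ot(k)$ paths with up to $k$ reflections. Whether these paths can share enough work to give a subquadratic algorithm remains open.

\begin{thebibliography}{99}
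\bibitem{AKP} S. Alexander, V. Kapovitch, and A. Petrunin. {\em Alexandrov Geometry: Foundations}. American Mathematical Society, 2024.
\bibitem{BH} M. Bridson and A. Haefliger. {\em Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem{BFK} D. Burago, S. Ferleger, and A. Kononenko. Uniform estimates on the number of collisions in semi-dispersing billiards. {\em Annals of Mathematics}, 147, 1998.
\bibitem{CJN} S. Carlsson, H. Jonsson, and B.J. Nilsson. Finding the shortest watchman route in a simple polygon. {\em Discrete \& Computational Geometry}, 22, 1999.
\bibitem{CK} K. Casel, S. Kisfaludi-Bak, L. Kleist, J.S.K. Lamme, E. Oh, and Y. Wang. Touring a sequence of orthogonal polygons. In {\em Proc. ICALP}, 2026.
\bibitem{Cha} B. Chazelle. Cutting hyperplanes for divide-and-conquer. {\em Discrete \& Computational Geometry}, 9, 1993.
\bibitem{CN88} W. Chin and S. Ntafos. Optimum watchman routes. {\em Information Processing Letters}, 28, 1988.
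\bibitem{CN91} W. Chin and S. Ntafos. Shortest watchman routes in simple polygons. {\em Discrete \& Computational Geometry}, 6, 1991.
\bibitem{Aq} J. Czyzowicz, P. Egyed, H. Everett, D. Rappaport, T. Shermer, D. Souvaine, G. Toussaint, and J. Urrutia. The aquarium keeper's problem. In {\em Proc. SODA}, 1991.
\bibitem{DELM} M. Dror, A. Efrat, A. Lubiw, and J.S.B. Mitchell. Touring a sequence of polygons. In {\em Proc. STOC}, 2003.
\bibitem{DT} A. Dumitrescu and C.D. T\'oth. Watchman tours for polygons with holes. {\em Computational Geometry}, 45, 2012.
\bibitem{GH} L.J. Guibas and J. Hershberger. Optimal shortest path queries in a simple polygon. {\em Journal of Computer and System Sciences}, 39, 1989.
\bibitem{HN} M. Hammar and B.J. Nilsson. Concerning the time bounds of existing shortest watchman route algorithms. In {\em Proc. FCT}, 1997.
\bibitem{Her} J. Hershberger. A new data structure for shortest path queries in a simple polygon. {\em Information Processing Letters}, 38, 1991.
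\bibitem{HS} J. Hershberger and S. Suri. A pedestrian approach to ray shooting: Shoot a ray, take a walk. {\em Journal of Algorithms}, 18, 1995.
\bibitem{LP79} D.T. Lee and F.P. Preparata. An optimal algorithm for finding the kernel of a polygon. {\em Journal of the ACM}, 26, 1979.
\bibitem{LP84} D.T. Lee and F.P. Preparata. Euclidean shortest paths in the presence of rectilinear barriers. {\em Networks}, 14, 1984.
\bibitem{Meg79} N. Megiddo. Combinatorial optimization with rational objective functions. {\em Mathematics of Operations Research}, 4, 1979.
\bibitem{Meg84} N. Megiddo. Linear programming in linear time when the dimension is fixed. {\em Journal of the ACM}, 31, 1984.
\bibitem{NP} B.J. Nilsson and E. Packer. Approximation algorithms for the two-watchman route in a simple polygon. {\em Algorithmica}, 86, 2024.
\bibitem{PSR} R. Pollack, M. Sharir, and G. Rote. Computing the geodesic center of a simple polygon. {\em Discrete \& Computational Geometry}, 4, 1989.
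\bibitem{Tan01} X. Tan. Fast computation of shortest watchman routes in simple polygons. {\em Information Processing Letters}, 77, 2001.
\bibitem{Tan07} X. Tan. A linear-time 2-approximation algorithm for the watchman route problem for simple polygons. {\em Theoretical Computer Science}, 384, 2007.
\bibitem{TH} X. Tan and T. Hirata. Constructing shortest watchman routes by divide-and-conquer. In {\em Proc. ISAAC}, 1993.
\bibitem{THI} X. Tan, T. Hirata, and Y. Inagaki. Corrigendum to ``An incremental algorithm for constructing shortest watchman routes''. {\em International Journal of Computational Geometry \& Applications}, 9, 1999.
\bibitem{TJ} X. Tan and B. Jiang. Efficient algorithms for touring a sequence of convex polygons and related problems. In {\em Proc. TAMC}, 2017.
\bibitem{Tou} G.T. Toussaint. Computing geodesic properties inside a simple polygon. {\em Revue d'Intelligence Artificielle}, 3, 1989.
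\bibitem{Wang} H. Wang. A divide-and-conquer algorithm for two-point $L_1$ shortest path queries in polygonal domains. arXiv:1903.01417, 2019.
\end{thebibliography}

\end{document}
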